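\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip,fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\OD}{^{\mathrm{OD}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
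\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the near linearity of the Hall current\\ along a potential step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teufel and Wesle showed that raising the chemical potential of a gapped fermion system on $\Z^2$ by $\eps$ in a cone-like region induces a current $\eps\sigma+\mathcal{O}(\eps^\infty)$ along the boundary of that region, where $\sigma$ is the ground state expectation of a commutator of off-diagonal step functions. We give a shorter proof of this theorem under the same hypotheses. We exhibit one absolutely summable array whose row sums add up to the current, and whose column sums add up to $\eps\sigma$ plus the stationarity defect of the perturbed state. The argument needs neither a Chern--Simons lemma nor an off-diagonal map for the perturbed state.
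\end{abstract}

\section{Introduction}

Kubo's formula gives the slope of the Hall current at zero voltage. That no higher power of the voltage contributes is a separate statement and needs its own proof. For driving by a time-dependent flux it was proved in \cite{KlSe,BDFL}. For a static potential one can instead use the non-equilibrium almost-stationary state (NEASS) into which the system evolves when the potential is switched on slowly \cite{T,HT}. This was done for a constant field in \cite{MM} for free fermions and in \cite{WMMMT} for periodic interacting systems. Teufel and Wesle \cite{TW} then treated a potential step in an arbitrary gapped system on $\Z^2$. Their main theorem is the subject of this note.

Let $\w_0$ be a gapped ground state of a short-range Hamiltonian $H$. Let $\La_f$ and $\La_g$ be the charges in two cone-like regions with transversal boundaries, for instance the right and the upper half-plane. The NEASS for $H_\eps=H+\eps\La_f$ has the form $\w_\eps=\w_0\circ\beta$, where the generator of the automorphism $\beta$ is concentrated along the step of $f$. According to \cite[Theorem 5.1]{TW}, the additional current into the second region satisfies
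\begin{equation}\label{eq:intro}
\Delta J_\eps=(\w_\eps-\w_0)\big(\ii[H,\La_g]\big)=\eps\,\w_0\big(\ii[\La_g\OD,\La_f\OD]\big)+\mathcal{O}(\eps^\infty)\,,
\end{equation}
and the coefficient depends on the system only through $\w_0$. Here $\La_g\OD$ is the off-diagonal part of $\La_g$. It is concentrated along the step of $g$ and can replace $\La_g$ in any expression $\w_0([\La_g,A])$.

The only proof of \eqref{eq:intro} known to us is the original one, which has two stages. First, a second off-diagonal map is built for $\w_\eps$, and \eqref{eq:intro} is obtained with a coefficient that is evaluated in $\w_\eps$. Then a Chern--Simons lemma, proved by differentiating this coefficient along a path of automorphisms, shows that it does not depend on $\eps$. The proofs in \cite{MM,WMMMT} also rely on a lemma of this kind.

Our observation is that one can arrive at the ground state coefficient directly. Write $K=\La_g\OD$ and $\beta\La_g=\La_g+T$. The transported charge $T$ is concentrated where the two steps meet. Since $[\La_f,\La_g]=0$, we may replace $H$ by $H_\eps$ in \emph{both} terms of $\Delta J_\eps$. Formally,
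\begin{equation}\label{eq:formal}
\begin{aligned}
\Delta J_\eps&=\w_0\big(\ii[\beta H_\eps,\La_g+T]\big)-\w_0\big(\ii[H_\eps,\La_g]\big)\\
&=\w_0\big(\ii[\beta H_\eps,K+T]\big)-\w_0\big(\ii[H_\eps,K]\big)\\
&=\w_\eps\big(\ii[H_\eps,\beta^{-1}(K+T)]\big)+\eps\,\w_0\big(\ii[K,\La_f]\big)\,.
\end{aligned}
\end{equation}
In the last line, the first term is negligible because $\w_\eps$ is almost stationary, and the second is the linear term in \eqref{eq:intro}. The proof of Theorem~\ref{thm:main} consists of reading the middle line as a double series and summing it in both orders.

The supporting estimates also become shorter. The chains of operators representing $K$ and $T$ are two instances of one time average, so one lemma covers both. Concentration along a step has to be tracked only in operator norm. The remainder is estimated by a geometric mean of two bounds, with no $\eps$-dependent splitting of the lattice. Apart from textbook facts and the fermionic conditional expectation, the only result we import is a Lieb--Robinson estimate, which is also an input in \cite{TW}. No lemma proved in \cite{TW} is used.

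The tools themselves are not new. The off-diagonal map goes back to quasi-adiabatic continuation \cite{HW,BMNS}. The dressed charge $\La_g-K$, and the fact that a charge-conserving evolution changes $\La_g$ only near the boundary of its region, are central to \cite{BBDF} and \cite{KS20}. The language of chains is that of \cite{KS20,KS22}; see \cite{D} for a recent account. From \cite{TW} we take the setting, the idea of exchanging two summations in order to use stationarity, and the short argument for part (a) of Theorem~\ref{thm:main}. What we add is the arrangement \eqref{eq:formal} and the resulting exact identity \eqref{eq:exact}. The further theorems of \cite{TW}, such as the constancy of the coefficient in a gapped phase, are not discussed here.

\section{Mathematical setup}\label{sec:setup}

Distances in $\R^2$ are measured in the maximum norm $|\cdot|$, and $B_k(x)=\{y\in\Z^2:|y-x|\le k\}$. Let $\mA$ be the CAR algebra over $\ell^2(\Z^2,\C^n)$ and $n_x$ the number operator at the site $x$. We write $\mA_M$ for the subalgebra belonging to $M\subseteq\Z^2$, $\mA_0$ for the union of the $\mA_M$ with $M$ finite, and $\mA^N$ for the gauge-invariant subalgebra. An element of $\mA_M\cap\mA^N$ commutes with $\mA_{\Z^2\setminus M}$ and, if $M$ is finite, with $\sum_{y\in M}n_y$.

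The tracial conditional expectations $\E_M\colon\mA\to\mA_M$ are contractive projections that preserve $\mA^N$ and satisfy $\E_M\E_{M'}=\E_{M\cap M'}$; see \cite[Theorem 4.7]{AM} and \cite[Proposition 2.1]{WMMMT}. Put
\[
\norm{A}_{\nu,x}=\norm{A}+\sup_{k\in\N_0}\,(1+k)^\nu\,\norm{A-\E_{B_k(x)}A}\,.
\]
The space $D_\infty$ consists of those $A\in\mA^N$ for which these norms are finite for all $\nu\in\N_0$ at one, and hence every, $x\in\Z^2$. It is dense in $\mA^N$, because $\E_{B_k(0)}A\to A$ for all $A\in\mA$.

An interaction $\Phi\in B_\infty$ assigns to each non-empty finite $M\subset\Z^2$ a self-adjoint $\Phi(M)\in\mA_M\cap\mA^N$, in such a way that
\[
\norm{\Phi}_\nu=\sup_{x\in\Z^2}\sum_{M\ni x}(1+\diam M)^\nu\,\norm{\Phi(M)}<\infty\qquad\text{for all }\nu\in\N_0\,.
\]
Its Liouvillian $\mL_\Phi$ is the closure of the derivation $A\mapsto\sum_M[\Phi(M),A]$ on $\mA_0$. Each $M$ is given a center $\mathrm{C}(M)\in M$ by the rule of \cite{TW}, whose details do not matter here. The local terms of $\Phi$ are $\Phi_x=\sum_{M:\,\mathrm{C}(M)=x}\Phi(M)$.

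A bounded real function $\phi$ defines the on-site interaction $\La_\phi(\{y\})=\phi(y)\,n_y$. For $\Phi\in B_\infty$, the associated current is the interaction
\[
\ii[\Phi,\La_\phi](M)=\ii\sum_{y\in M}\phi(y)\,[\Phi(M),n_y]\,.
\]
A set $M$ has at most $(1+\diam M)^2$ points, so
\begin{equation}\label{eq:current}
\norm{\ii[\Phi,\La_\phi]}_\nu\le 2\norm{n_0}\,\norm{\phi}_\infty\norm{\Phi}_{\nu+2}\,,\qquad
\ii[\Phi,\La_\phi]_x=\ii\sum_{y\in\Z^2}\phi(y)\,[\Phi_x,n_y]\,.
\end{equation}

We use the Lieb--Robinson bounds of \cite{TWessel} in the following form.

\begin{proposition}[{\cite[Lemma 2.10]{BTW}, time-independent case}]\label{prop:LR}
For $\Phi\in B_\infty$ there is a unique one-parameter group of automorphisms $\e^{\ii s\mL_\Phi}$ of $\mA$ with $\partial_s\,\e^{\ii s\mL_\Phi}A=\e^{\ii s\mL_\Phi}\,\ii\mL_\Phi A$ for $A\in\mA_0$. For each $\nu\in\N_0$ there is an increasing, polynomially bounded function $b_\nu$ such that
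\[
\norm{\e^{\ii s\mL_\Phi}A}_{\nu,x}\le b_\nu(|s|)\,\norm{A}_{\nu,x}\qquad(A\in D_\infty,\ x\in\Z^2,\ s\in\R)\,.
\]
The same $b_\nu$ works for any set of interactions on which $\norm{\Phi}_{4\nu+22}$ is bounded.
\end{proposition}

By density the group is strongly continuous, and by closure the differential equation holds on the whole domain of $\mL_\Phi$. By uniqueness the group commutes with gauge transformations, so it preserves $D_\infty$.

\begin{definition}
Let $C_1\subset\R^2$ be an open cone with arbitrary apex, swept out counter-clockwise between two distinct unit vectors $u_1$ and $u_2$. Let $C_0$ be a translate of $\R^2\setminus\overline{C_1}$ that is disjoint from $C_1$. A \emph{generalized step function} is a bounded function $f\colon\R^2\to\R$, together with such cones, that equals $1$ on $C_1$ and $0$ on $C_0$. We set
\[
C^f_\delta=\R^2\setminus(C_0\cup C_1)\,,\qquad d_f(x)=\dist(x,C^f_\delta)\,.
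\]
Two such functions $f,g$ are \emph{transversal} if their unit vectors $u_1^f,u_2^f,u_1^g,u_2^g$ are pairwise distinct.
\end{definition}

Let $u$ and $d\ge0$ be functions of some lattice sites and possibly of a parameter $\eps\in[-1,1]$, with $u$ scalar or operator valued. We say that $u$ \emph{decays in} $d$ if $(1+d)^m\norm{u}$ is bounded for every $m\in\N_0$, uniformly in all variables including $\eps$. Using at each point the bound for the largest $d_i$, one obtains the rule
\begin{equation}\label{eq:rule}
u\text{ decays in each of }d_1,\dots,d_l\ \text{ and }\ d\le C(1+d_1+\dots+d_l)\quad\Longrightarrow\quad u\text{ decays in }d\,.
\end{equation}

\begin{definition}
A \emph{chain} is a family $a=(a_x)_{x\in\Z^2}$ in $D_\infty$ with $\sup_x\norm{a_x}_{\nu,x}<\infty$ for all $\nu\in\N_0$. If $a$ depends on further parameters, these bounds are required to be uniform in them. A chain is \emph{$f$-localized} if $a_x$ decays in $d_f(x)$.
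\end{definition}

The next lemma collects the elementary estimates we need. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:chains}
Let $a,b$ be chains, $A\in D_\infty$, and $f,g$ generalized step functions.
\begin{itemize}
\item[\rm(i)] $[a_x,b_y]$ decays in $|x-y|$, and $[a_x,A]$ decays in $|x|$. In particular $\mL_aA:=\sum_x[a_x,A]$ converges absolutely.
\item[\rm(ii)] If $a$ or $b$ is $f$-localized, then $[a_x,b_y]$ and $\mL_a b_y$ decay in $d_f(y)$.
\item[\rm(iii)] Let $f,g$ be transversal. If one of the two chains is $f$-localized and one, possibly the same, is $g$-localized, then $[a_x,b_y]$ decays in $|x|+|y|$.
\item[\rm(iv)] The local terms of $\Phi\in B_\infty$ form a chain, with $\norm{\Phi_x}_{\nu,x}\le3\norm{\Phi}_\nu$. Moreover, $A$ lies in the domain of $\mL_\Phi$ and $\mL_\Phi A=\sum_x[\Phi_x,A]$.
\end{itemize}
\end{lemma}

\section{Gapped response systems}

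The following two definitions are the hypotheses of \cite{TW}.

\begin{definition}
A \emph{gapped system} $(\w_0,H,W)$ consists of an interaction $H\in B_\infty$, a state $\w_0$ and an odd function $W\colon\R\to\R$ with the following properties. For some $\gamma>0$,
\begin{equation}\label{eq:gap}
\w_0(A^*\mL_HA)\ge\gamma\,\big(\w_0(A^*A)-|\w_0(A)|^2\big)\qquad\text{for all }A\in\mA_0\,.
\end{equation}
The function $|s|^m|W(s)|$ is bounded for every $m\in\N_0$, and $\widehat W(k)=-\ii/(\sqrt{2\pi}\,k)$ for $|k|>\gamma$.
\end{definition}

With $\widehat W(k)=(2\pi)^{-1/2}\int\e^{-\ii ks}W(s)\,\dd s$, the last condition and the continuity of $\widehat W$ give
\begin{equation}\label{eq:W}
-\ii\int_\R W(s)\,\e^{\ii sE}E\,\dd s=1\qquad\text{for }E\ge\gamma\,.
\end{equation}

\begin{definition}
A \emph{gapped response system} with respect to a generalized step function $f$ is a gapped system together with interactions $S^\eps\in B_\infty$, $\eps\in[-1,1]$, that satisfy two conditions. First, for all $\nu,m\in\N_0$,
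\begin{equation}\label{eq:S}
\sup_\eps\,\norm{S^\eps}_\nu<\infty\,,\qquad\sup_{\eps,x}\,(1+d_f(x))^m\,\norm{S^\eps_x}_{\nu,x}<\infty\,.
\end{equation}
Second, with $\beta_\eps=\e^{\ii\mL_{S^\eps}}$, $\w_\eps=\w_0\circ\beta_\eps$ and $H_\eps=H+\eps\La_f$,
\begin{equation}\label{eq:neass}
\eta(\eps):=\sup_{x\in\Z^2}\ \sup_{0\ne A\in D_\infty}\frac{|\w_\eps(\mL_{H_\eps}A)|}{\norm{A}_{6,x}}=\mathcal{O}(\eps^\infty)\,.
\end{equation}
\end{definition}

By \eqref{eq:S}, the chain $(S^\eps_x)$ is $f$-localized. By Proposition~\ref{prop:LR}, $\beta_\eps$ and $\beta_\eps^{-1}$ map chains to chains, uniformly in $\eps$.

\section{The off-diagonal map and the transported charge}

Both objects in the title of this section are time averages of a current.

\begin{lemma}\label{lem:average}
Let $\Phi\in B_\infty$ and let $g$ be a generalized step function. Let $w\colon\R\to\R$ be measurable with $|s|^m|w(s)|$ bounded for all $m\in\N_0$, and put $\mI A=\int_\R w(s)\,\e^{\ii s\mL_\Phi}A\,\dd s$. Then $c_x=\mI\big(\ii[\Phi,\La_g]_x\big)$ is a $g$-localized chain, and
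\begin{equation}\label{eq:resum}
\mL_cA=\sum_{y\in\Z^2}g(y)\,\big[\mI(\ii\mL_\Phi n_y),A\big]\qquad\text{for all }A\in D_\infty\,.
\end{equation}
The bounds on $c$ are uniform over any set of interactions on which each norm $\norm{\Phi}_\nu$ is bounded.
\end{lemma}

\begin{proof}
The map $\mI$ is bounded on $\mA$, and Proposition~\ref{prop:LR} gives $\norm{\mI A}_{\nu,x}\le C_\nu\norm{A}_{\nu,x}$. So $\mI$ maps chains to chains, and $c$ is a chain by \eqref{eq:current} and Lemma~\ref{lem:chains}(iv).

The open square of radius $d_g(x)$ around $x$ is connected and avoids $C^g_\delta$, so it lies in one of the two cones. If $x\in M$ and $\diam M<d_g(x)$, then $g$ is therefore constant on $M$, and $\ii[\Phi,\La_g](M)=0$ by gauge invariance. Hence
\[
\norm{\ii[\Phi,\La_g]_x}\le(1+d_g(x))^{-m}\,\norm{\ii[\Phi,\La_g]}_m\qquad\text{for all }m\,,
\]
and $c$ is $g$-localized. All constants so far depend on $\Phi$ only through bounds on its norms.

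The two sides of \eqref{eq:resum} are the two iterated sums of
\[
u(x,y)=g(y)\,\big[\mI(\ii[\Phi_x,n_y]),A\big]\,.
\]
This array decays in $|x-y|$, because $[\Phi_x,n_y]$ does. By \eqref{eq:current} with $\phi$ the indicator function of $\{y\}$, the family $x\mapsto\ii[\Phi_x,n_y]$ is a chain uniformly in $y$. So is its image under $\mI$, and thus $u$ also decays in $|x|$ by Lemma~\ref{lem:chains}(i). By \eqref{eq:rule}, $u$ is absolutely summable, and the two iterated sums agree.
\end{proof}

Given a gapped system, the \emph{off-diagonal part} of $\La_g$ is the family
\begin{equation}\label{eq:OD}
(\La_g\OD)_x=\ii\int_\R W(s)\,\e^{\ii s\mL_H}\mL_{\La_g}H_x\,\dd s\,.
\end{equation}
In \cite{TW} this family is turned into an interaction by telescoping the $x$-th member over the boxes $B_k(x)$. These boxes have center $x$, so the local terms of that interaction are again the operators \eqref{eq:OD}. Only they enter the theorem. The following property is well known, and we include a proof for completeness.

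\begin{lemma}\label{lem:OD}
For a gapped system and a generalized step function $g$, the family $\La_g\OD$ is a $g$-localized chain. For all $A\in D_\infty$,
\[
\w_0(\mL_HA)=0\qquad\text{and}\qquad\w_0(\mL_{\La_g}A)=\w_0(\mL_{\La_g\OD}A)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:current}, $\La_g\OD$ is the chain of Lemma~\ref{lem:average} for $\Phi=H$ and $w=-W$. This proves the first assertion.

By closure, \eqref{eq:gap} holds for $A\in D_\infty$. Adding an arbitrary $z\in\C$ to $A$ leaves its right side unchanged and adds $\bar z\,\w_0(\mL_HA)$ to its left side. This forces $\w_0(\mL_HA)=0$.

It follows that $\w_0|_{\mA^N}$ is invariant under $\e^{\ii s\mL_H}$. In its GNS representation $(\pi,\Omega)$, define $\hat H$ by $\e^{\ii s\hat H}\pi(A)\Omega=\pi(\e^{\ii s\mL_H}A)\Omega$. On the dense invariant subspace $\pi(D_\infty)\Omega$, which is thus a core, we have $\hat H\pi(A)\Omega=\pi(\mL_HA)\Omega$. So $\hat H\Omega=0$, and \eqref{eq:gap} says that $\hat H\ge\gamma$ on $\Omega^\perp$. For the self-adjoint element $n_y\OD=\mI(\ii\mL_Hn_y)$, the spectral theorem and \eqref{eq:W} give
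\[
\pi(n_y\OD)\Omega=-\ii\int_\R W(s)\,\e^{\ii s\hat H}\hat H\,\pi(n_y)\Omega\,\dd s=\pi(n_y)\Omega-\w_0(n_y)\,\Omega\,.
\]
Thus $\Omega$ is an eigenvector of the self-adjoint operator $\pi(n_y-n_y\OD)$, and $\w_0([n_y,A])=\w_0([n_y\OD,A])$. Multiply by $g(y)$, sum over $y$ and apply \eqref{eq:resum}.
\end{proof}

\begin{lemma}\label{lem:T}
For a gapped response system with respect to $f$ and a generalized step function $g$, there is an $\eps$-dependent chain $T$ that is both $f$-localized and $g$-localized and satisfies
\[
\beta_\eps\,\mL_{\La_g}A=(\mL_{\La_g}+\mL_T)\,\beta_\eps A\qquad\text{for all }A\in D_\infty\,.
\]
\end{lemma}

\begin{proof}
Let $T$ be the $g$-localized chain of Lemma~\ref{lem:average} for $\Phi=S^\eps$ and $w=1_{[0,1]}$. Since $\norm{T_x}\le\norm{\mL_{\La_g}S^\eps_x}$, it is also $f$-localized, by Lemma~\ref{lem:chains}(ii). Here $\mI(\ii\mL_{S^\eps}n_y)=\beta_\eps n_y-n_y$, so \eqref{eq:resum} gives
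\[
\mL_T\,\beta_\eps A=\sum_{y}g(y)\,[\beta_\eps n_y-n_y,\beta_\eps A]=\beta_\eps\,\mL_{\La_g}A-\mL_{\La_g}\,\beta_\eps A\,.\qedhere
\]
\end{proof}

\section{Main result}

The following is \cite[Theorem 5.1]{TW}, with the error expressed through the stationarity defect $\eta$.

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be transversal generalized step functions.
\begin{itemize}
\item[\rm(a)] For every gapped system $(\w_0,H,W)$, the series
\[
\sigma=\w_0\big(\ii[\La_g\OD,\La_f\OD]\big):=\sum_{x,y\in\Z^2}\w_0\big(\ii[(\La_g\OD)_x,(\La_f\OD)_y]\big)
\]
converges absolutely. All gapped systems with ground state $\w_0$ give the same value $\sigma$.
\item[\rm(b)] For every gapped response system with respect to $f$ and every $\eps\in[-1,1]$, the series
\[
\Delta J_\eps:=\sum_{x\in\Z^2}\Big(\w_\eps\big(\ii[H,\La_g]_x\big)-\w_0\big(\ii[H,\La_g]_x\big)\Big)
\]
converges absolutely. For each $\theta\in(0,1)$ there is a constant $C_\theta$, independent of $\eps$, with $|\Delta J_\eps-\eps\sigma|\le C_\theta\,\eta(\eps)^\theta$. In particular,
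\[
\Delta J_\eps=\eps\,\w_0\big(\ii[\La_g\OD,\La_f\OD]\big)+\mathcal{O}(\eps^\infty)\,.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $K=\La_g\OD$ and $L=\La_f\OD$. We allow these two chains to come from different gapped systems with ground state $\w_0$. By Lemma~\ref{lem:chains}(iii), $[K_x,L_y]$ decays in $|x|+|y|$, so the series converges absolutely. Summing in either order and using Lemma~\ref{lem:OD}, we get
\[
\sum_{x,y}\w_0\big(\ii[K_x,L_y]\big)=\sum_y\w_0\big(\ii\mL_{\La_g}L_y\big)=-\sum_x\w_0\big(\ii\mL_{\La_f}K_x\big)\,.
\]
The second expression does not involve $K$, and the third does not involve $L$. The two systems can therefore be changed one at a time without changing the value, which proves (a). We record for later that
\begin{equation}\label{eq:sigma}
\sigma=\sum_y\sigma_y\,,\qquad\text{where }\ \sigma_y:=-\w_0\big(\ii\mL_{\La_f}K_y\big)=\sum_z\w_0\big(\ii[K_y,L_z]\big)\ \text{ decays in }|y|\,.
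\end{equation}

(b) Write $\beta=\beta_\eps$, let $T$ be the chain of Lemma~\ref{lem:T}, and let $k_x=H_x+\eps f(x)\,n_x$ be the local terms of $H_\eps$. Consider the array
\begin{align*}
F(x,y)&=\w_0\big(\ii[\beta k_x,K_y+T_y]\big)-\w_0\big(\ii[k_x,K_y]\big)\\
&=\w_0\big(\ii[\beta k_x-k_x,K_y]\big)+\w_0\big(\ii[\beta k_x,T_y]\big)\,.
\end{align*}
Integrating the derivative of $\e^{\ii s\mL_{S^\eps}}k_x$ over $[0,1]$ gives $\norm{\beta k_x-k_x}\le\norm{\mL_{S^\eps}k_x}$. So the chain $\beta k-k$ is $f$-localized by Lemma~\ref{lem:chains}(ii). The chain $K$ is $g$-localized, and $T$ is both. Lemma~\ref{lem:chains}(iii) thus applies to each term in the second line, and $F$ decays in $|x|+|y|$, uniformly in $\eps$. We now sum the first line in both orders.

\emph{Summing over $y$.} The number operators commute, so $\ii[H,\La_g]_x=-\ii\mL_{\La_g}k_x$. Lemmas~\ref{lem:OD} and~\ref{lem:T} give
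\begin{align*}
\sum_yF(x,y)&=-\ii\,\w_0\big((\mL_K+\mL_T)\beta k_x\big)+\ii\,\w_0\big(\mL_Kk_x\big)\\
&=-\ii\,\w_0\big((\mL_{\La_g}+\mL_T)\beta k_x\big)+\ii\,\w_0\big(\mL_{\La_g}k_x\big)\\
&=\w_\eps\big(\ii[H,\La_g]_x\big)-\w_0\big(\ii[H,\La_g]_x\big)\,.
\end{align*}
Hence the series for $\Delta J_\eps$ converges absolutely, and $\Delta J_\eps=\sum_{x,y}F(x,y)$.

\emph{Summing over $x$.} Define the chain $A_y=\beta^{-1}(K_y+T_y)$ and put $r_y=\w_\eps(\ii\mL_{H_\eps}A_y)$. Since $\w_0(\mL_HK_y)=0$,
\begin{equation}\label{eq:column}
\sum_xF(x,y)=\w_\eps\big(\ii\mL_{H_\eps}A_y\big)-\w_0\big(\ii\mL_{H_\eps}K_y\big)=r_y+\eps\sigma_y\,.
\end{equation}
Summing this over $y$ and using \eqref{eq:sigma}, we obtain the exact identity
\begin{equation}\label{eq:exact}
\Delta J_\eps=\eps\sigma+\sum_{y\in\Z^2}r_y\,.
\end{equation}

\emph{The remainder.} As $A$ is a chain, the definition of $\eta$ gives $|r_y|\le\eta(\eps)\norm{A_y}_{6,y}\le C\eta(\eps)$. On the other hand, the left side of \eqref{eq:column} and $\sigma_y$ both decay in $|y|$, so $|r_y|\le C_m(1+|y|)^{-m}$ for every $m$. None of these constants depends on $y$ or $\eps$. Choose $m$ with $m(1-\theta)\ge3$. Then
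\[
|r_y|=|r_y|^\theta\,|r_y|^{1-\theta}\le C^\theta C_m^{1-\theta}\,\eta(\eps)^\theta\,(1+|y|)^{-3}\,.
\]
This is summable over $\Z^2$, so $|\Delta J_\eps-\eps\sigma|\le C_\theta\,\eta(\eps)^\theta$. The last assertion follows from \eqref{eq:neass}.
\end{proof}

\begin{remark}
The smallness of $\eta$ was used only in the final sentence. The bound $C_\theta\,\eta(\eps)^\theta$ therefore holds for every family satisfying \eqref{eq:S}, in particular for states that are almost stationary only to a finite order in $\eps$.
\end{remark}

\appendix

\section{Locality of chains}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
(i) Both claims follow from the standard bound
\begin{equation}\label{eq:comm}
\norm{[A,B]}\le4\cdot3^\nu\,\frac{\norm{A}_{\nu,x}\,\norm{B}_{\nu,y}}{(1+|x-y|)^\nu}\qquad(A,B\in D_\infty)\,.
\end{equation}
It is clear for $x=y$. Otherwise let $k$ be the largest integer with $2k<|x-y|$, so that $3(1+k)\ge1+|x-y|$. The boxes $B_k(x)$ and $B_k(y)$ are disjoint, so $A'=\E_{B_k(x)}A$ and $B'=\E_{B_k(y)}B$ commute. Thus $[A,B]=[A-A',B]+[A',B-B']$, and each term has norm at most $2(1+k)^{-\nu}\norm{A}_{\nu,x}\norm{B}_{\nu,y}$.

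(ii) Since $\norm{[a_x,b_y]}\le2\norm{a_x}\norm{b_y}$, the commutator decays in $d_f(x)$ or in $d_f(y)$. We have $d_f(y)\le d_f(x)+|x-y|$, so by (i) and \eqref{eq:rule} it decays in $|x-y|+d_f(y)$. It is thus bounded by $C_m(1+|x-y|)^{-3}(1+d_f(y))^{-m}$ for every $m$. Summing over $x$ gives the claim for $\mL_ab_y$.

(iii) Let $\Gamma_f$ be the union of the two closed rays from the origin in the directions $u_1^f$ and $u_2^f$. For suitable $p,v\in\R^2$, the cones of $f$ satisfy $\partial C_1=p+\Gamma_f$ and $C_0=v+(\R^2\setminus\overline{C_1})$. If $z\in C^f_\delta$, then $z\notin C_1$ and $z-v\in\overline{C_1}$, so the segment from $z$ to $z-v$ meets $\partial C_1$. Consequently
\[
\dist(y,\Gamma_f)\le d_f(y)+|p|+|v|\qquad\text{for all }y\,,
\]
and the analogous bound holds for $g$. The function $\dist(\cdot,\Gamma_f)+\dist(\cdot,\Gamma_g)$ is continuous and positively homogeneous of degree one. By transversality it vanishes only at the origin, so it is at least $c\,|\cdot|$ for some $c>0$. Therefore
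\[
|x|+|y|\le|x-y|+2|y|\le C\big(1+|x-y|+d_f(y)+d_g(y)\big)\,,
\]
and the claim follows from (i), (ii) and \eqref{eq:rule}.

(iv) We have $\norm{\Phi_x}\le\norm{\Phi}_\nu$. A set with center $x$ and diameter at most $k$ lies in $B_k(x)$, so
\[
\norm{\Phi_x-\E_{B_k(x)}\Phi_x}\le2\sum_{M\ni x,\ \diam M>k}\norm{\Phi(M)}\le2(1+k)^{-\nu}\norm{\Phi}_\nu\,.
\]
This proves the norm bound. For $A\in\mA_0$, the formula for $\mL_\Phi A$ is a regrouping of an absolutely convergent series. For $A\in D_\infty$, the local elements $A_k=\E_{B_k(0)}A$ converge to $A$. They satisfy $\norm{A_k}_{3,0}\le\norm{A}_{3,0}$, because the conditional expectations are commuting contractions. By \eqref{eq:comm}, $\norm{[\Phi_x,A_k]}\le C(1+|x|)^{-3}$ uniformly in $k$. Dominated convergence gives $\mL_\Phi A_k\to\sum_x[\Phi_x,A]$, and the claim follows since $\mL_\Phi$ is closed.
\end{proof}

\end{document}
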